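\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\disk}{\overline{\mathbb{D}}}

\title{Long elastic wires in a disk:\\ a short proof of the sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_L$ be the infimum of the bending energy over embedded closed curves of length $L$ in the closed unit
disk. Mugnai recently proved that $m_L=L+c_1L^{4/9}+O(L^{1/3})$ and that
$m_L\le L+c_1L^{4/9}+c_2L^{2/9}+C$, with explicit constants $c_1$ and $c_2$.
We give a short, self-contained proof of both statements. Its lower bound examines a single spiralling arc of
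the wire, found by averaging, and uses no topology beyond the intermediate value theorem.
The argument loses only a bounded amount, so it also yields the expansion
\[
  m_L=L+c_1L^{4/9}+c_2L^{2/9}+O(1)
\]
that Mugnai conjectured.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How much must a long loop of wire bend to lie flat in the unit disk without meeting itself?
Let $\E_L$ be the set of injective unit-speed curves $\gamma\in W^{2,2}(\R/L\mathbb{Z};\R^2)$ with values in the
closed unit disk $\disk$, let $\kappa$ denote curvature, and put
\[
  \B(\gamma):=\int\kappa^2\,ds,\qquad m_L:=\inf_{\gamma\in\E_L}\B(\gamma).
\]
One always has $\B(\gamma)\ge L$, the value attained by a multiple cover of the unit circle.
The difference $m_L-L$ measures the cost of embeddedness. To describe it, set
\[
  S:=\int_0^\pi\!\sqrt{\sin t}\,dt=\frac{4\sqrt2\,\pi^{3/2}}{\Gamma(1/4)^2},\quad
  c_*:=\frac{32}{15}\,72^{1/4},\quad
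  g:=\frac{72^{7/4}}{1890},\quad
  a_*:=\Bigl(\frac{8\pi S^2}{5c_*}\Bigr)^{4/9}.
\]

\begin{theorem}
\label{thm:main}
There are $C$ and $L_0$ such that
\[
  \bigl|\,m_L-L-c_1L^{4/9}-c_2L^{2/9}\,\bigr|\le C\qquad\text{for all }L\ge L_0,
\]
where
\[
  c_1=\frac95\bigl(S^2\bigr)^{5/9}\Bigl(\frac{5c_*}{8\pi}\Bigr)^{4/9}=5.223049\ldots,
  \qquad
  c_2=-\frac{3g\,a_*^{7/4}}{2\pi}=-1.4844067\ldots
\]
\end{theorem}

This contains both assertions of Mugnai's theorem \cite[Thm.~1.1]{Mugnai}, namely
$m_L=L+c_1L^{4/9}+O(L^{1/3})$ and $m_L\le L+c_1L^{4/9}+c_2L^{2/9}+C$.
The two-sided form is \cite[Conj.~5.33]{Mugnai}.
Our aim is a simpler proof, and the smaller error is a by-product.

The lower bound in \cite{Mugnai} follows the whole wire. It moves the wire off the origin, bounds the number of
its reversals, finds a fold on its outer envelope, builds a barrier from that fold, and counts the passages
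beneath the barrier. We replace these five steps by one observation about embedded spirals,
Lemma~\ref{lem:spiral}. For the upper bound we wind the wire around a convex curve. Embeddedness can then be
seen directly, and no estimate involving the spacing of the turns is required.

\subsection*{Background}

The inequality $\B\ge L$ follows from Chakerian's bound on the total curvature of a closed curve in a ball
\cite{Chakerian}. Dondl, Mugnai and R\"oger \cite{DMR} studied the minimisation problem for embedded curves in
the disk, and M\"uller and R\"oger \cite{MR} its analogue for surfaces. Spirals around an \emph{S}-shaped core
were observed in packed elastic sheets and rods by Bou\'e et al.\ \cite{Boue}.
Wojtowytsch \cite{Woj} proved $m_L\le L+C\sqrt L$ by opening a multiply covered circle, closed off by two loops,
into an embedded spiral. We use the same device with an oval in place of the circle.

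The exponent $4/9$, the constants, and the two optimal shapes behind them (a free elastica and a quartic) are
due to Mugnai \cite{Mugnai}. We also borrow three of his tools. The first is the density $\D$ in
\eqref{eq:density}, which he traces to \cite{Chakerian,Woj,MR}. The second is the weighted Cauchy--Schwarz
inequality for a fold, related to work of Deckelnick and Grunau \cite{DG}. The third is the use of the quartic
as a calibration, which Lemma~\ref{lem:dip} carries one order further.
The monotonicity in Lemma~\ref{lem:spiral} is an elementary relative of the monotonicity of successive returns
in Poincar\'e--Bendixson theory. No result of the cited papers is assumed below.

\subsection*{Plan}

Section~\ref{sec:idea} describes the argument informally, and Section~\ref{sec:notation} collects the formulas
common to its two halves. The upper bound is proved in Section~\ref{sec:upper} and the lower bound,
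independently, in Section~\ref{sec:lower}. Section~\ref{sec:remarks} says what remains open.
Two calculus lemmas are checked in Appendix~\ref{sec:app}.

\section{Why one spiral suffices}
\label{sec:idea}

We first recall the mechanism found in \cite{Mugnai}. A wire of low energy runs about $L/2\pi$ times along the
boundary, and must turn back somewhere. A U-turn of width $\delta$ next to the boundary costs about
$S^2/\delta$. Every other turn has to dip to depth $\delta$ to avoid it, at a cost of about
\begin{equation}
  \label{eq:d}
  d(\delta):=c_*\delta^{5/4}-3g\,\delta^{7/4}.
\end{equation}
One therefore expects $m_L-L$ to be close to the least value, for small $\delta$, of
\begin{equation}
  \label{eq:Phi}
  \Phi_L(\delta):=\frac{S^2}{\delta}+\frac{L}{2\pi}\,d(\delta).
\end{equation}

To prove this from below, it is not necessary to show that all the turns dip. Cut the wire into about $\sqrt L$
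arcs of equal length and keep the cheapest. Since $L^{4/9}\ll\sqrt L$, its cost tends to zero, and this forces
it to be a spiral close to the boundary. Follow the spiral outwards until its tangent becomes radial.
The U-turn found there lies outside the next turn, hence outside all later turns, so the chosen arc dips once
per turn. The other arcs need not be examined, because each costs at least as much as the chosen one.

\section{Notation}
\label{sec:notation}

We identify $\R^2$ with $\mathbb{C}$ and regard closed curves as periodic maps on $\R$.
The constants $C$, and those implied by $O(\cdot)$, are absolute. We write $\delta_0$ for a sufficiently small
absolute constant, and take $L_0$ large in terms of $\delta_0$.
The \emph{excess} $\Lambda(\gamma)$ of a closed curve is its energy $\B(\gamma)$ minus its length.

\subsection{The excess density}

For a unit-speed $W^{2,2}$ curve $\gamma$ in $\disk$, with $\gamma''=i\kappa\gamma'$, put
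\[
  r:=|\gamma|,\qquad u:=\tfrac12(1-r^2)\ge0,\qquad \omega:=\det(\gamma,\gamma'),\qquad \eta:=1-\omega^2 .
\]
We call $u$ the \emph{depth}. Unlike $1-r$, it is of class $W^{2,2}$ even if the curve passes through the
origin. Away from the origin, a continuous polar angle $\varphi$ satisfies $\varphi'=\omega/r^2$.
A \emph{fold} is a zero of $\omega$.

Since $u'=-\langle\gamma,\gamma'\rangle$, we have $\omega^2+(u')^2=r^2$. Together with one differentiation,
this gives
\begin{equation}
  \label{eq:basic}
  \eta=2u+(u')^2,\qquad u''=\kappa\omega-1,\qquad \omega'=-\kappa u'.
\end{equation}
Define
\begin{equation}
  \label{eq:density}
  \D:=\kappa^2-1-2u''=\kappa^2-2\kappa\omega+1=\eta+(\kappa-\omega)^2 .
\end{equation}
The first expression shows that $\Lambda(\gamma)=\int\D\,ds$ for a closed curve, and the last that
$\D\ge\eta\ge2u\ge0$. Two further consequences of \eqref{eq:basic} are
\begin{gather}
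  \omega(\kappa-\omega)=u''+\eta, \label{eq:link}\\
  (\omega')^2+(u'')^2=\kappa^2r^2-2\kappa\omega+1\le\D . \label{eq:speed}
\end{gather}

\subsection{The quartic and the trade-off}

For $0<\delta\le\delta_0$ let
\[
  b:=(72\delta)^{1/4}\le1,\qquad w(s):=\frac{b\,t^3}{18}-\frac{t^4}{24},\quad\text{where }t:=\max(b-|s|,0).
\]
The next two lemmas are verified in Appendix~\ref{sec:app}. Identity \eqref{eq:simpson} is a classical error
formula for Simpson's rule, whose Peano kernel is, up to sign, the function $w$.

\begin{lemma}
\label{lem:quartic}
The function $w$ is even and of class $C^2(\R)$, with $0<w\le w(0)=\delta$ on $(-b,b)$,
$|w'|\le C\delta^{3/4}$ and $|w''|\le C\delta^{1/2}$. With $d$ as in \eqref{eq:d},
\begin{equation}
  \label{eq:value}
  \int_{-b}^b\bigl(2w+(w'')^2-3(w')^2\bigr)=d(\delta),
\end{equation}
and every $f\in W^{2,2}(-b,b)$ satisfies
\begin{equation}
  \label{eq:simpson}
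  \int_{-b}^b\bigl(f+w''f''\bigr)=\frac b3\bigl(f(-b)+4f(0)+f(b)\bigr).
\end{equation}
\end{lemma}

\begin{lemma}
\label{lem:tradeoff}
The function \eqref{eq:Phi} satisfies $\Phi_L(a_*L^{-4/9})=c_1L^{4/9}+c_2L^{2/9}$.
For every $A>0$ there is $C_A$ such that
\[
  \Phi_L(\delta)\ge c_1L^{4/9}+c_2L^{2/9}-C_A\qquad\text{whenever }0<\delta\le AL^{-4/9}.
\]
\end{lemma}

\section{The upper bound}
\label{sec:upper}

The competitor consists of two arms wound along a convex oval. They are joined by a hairpin outside the oval
and by two semicircles inside it. Let $0<\delta\le\delta_0$ and $r_0:=\sqrt{1-2\delta}$.

\subsection{The pieces}

\begin{lemma}[The oval]
\label{lem:oval}
There are $\theta_1\in(0,\frac\pi6)$ and a closed $C^2$ curve $\Omega(\theta)=R(\theta)e^{i\theta}$, with $R$ of
period $2\pi$, such that:
\begin{enumerate}
  \item $r_0=R(0)\le R<1$ on $(-\theta_1,\theta_1)$, and $R=1$ on the rest of $[-\pi,\pi]$;
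  \item the compact region $K$ bounded by $\Omega$ lies in $\{\operatorname{Re}z\le r_0\}$;
  \item $\Omega$ has length $\ell_\Omega=2\pi+O(\delta)$ and excess $\Lambda(\Omega)=d(\delta)+O(\delta^{9/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $C^2$ curve $s\mapsto r(s)e^{i\varphi(s)}$ given by
\[
  r=\sqrt{1-2w},\qquad \varphi(0)=0,\qquad \varphi'=\frac{\sqrt{1-2w-(w')^2}}{1-2w}=1+O(\delta).
\]
It has unit speed, because $(r')^2+r^2(\varphi')^2=1$. Its depth is $u=w$, so it follows the unit circle for
$|s|\ge b$. Let $\Omega$ be the part with $|\varphi|\le\pi$, and let $\theta_1:=\varphi(b)$.
This gives the first assertion and the length.

By \eqref{eq:basic}, $\kappa=(1+w'')/\omega>0$. A simple closed curve of positive curvature bounds a convex
region, and the tangent at $\Omega(0)=r_0$ is vertical. This gives the second assertion.

Finally, $\D=0$ on the unit circle. For $|s|\le b$, by \eqref{eq:basic}--\eqref{eq:link} and the bounds of
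Lemma~\ref{lem:quartic},
\[
  \D=\eta+\frac{(w''+\eta)^2}{1-\eta}=2w+(w')^2+(w'')^2+4ww''+O(\delta^2).
\]
Integrate over $[-b,b]$, using $\int ww''=-\int(w')^2$ and \eqref{eq:value}.
\end{proof}

\begin{lemma}[The hairpin]
\label{lem:hairpin}
There is an embedded $W^{2,2}$ arc $\Sigma\subset\disk$ from $\Omega(0)$ to $\Omega(\theta_1)$ that meets $K$
only at its ends. It is tangent to $\Omega$ there, clockwise at the start and counterclockwise at the end.
Its length is at most $C$ and its energy is at most $S^2/\delta+C$.
\end{lemma}

\begin{proof}
We use the arc of free elastica
\[
  E(\vartheta):=\frac1S\Bigl(\int_0^\vartheta\!\sqrt{\sin t}\,dt-2i\sqrt{\sin\vartheta}\Bigr),
  \qquad 0\le\vartheta\le\pi .
\]
As $E'=-ie^{i\vartheta}/(S\sqrt{\sin\vartheta})$, it has finite length, unit tangent $-ie^{i\vartheta}$,
curvature $S\sqrt{\sin\vartheta}$, and energy $\int\kappa\,d\vartheta=S^2$. Its real part increases strictly
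from $0$ to $1$. Its imaginary part lies in $[-1,0]$, since $S\ge\int_0^\pi\sin t\,dt=2$.

Let $\lambda\in(0,1)$ be the largest number with $r_0+\lambda E\subset\disk$. This arc touches the unit circle,
so $1\le(r_0+\lambda)^2+\lambda^2$. Hence $\delta\le\lambda(1+\lambda)$, and the energy of the arc is
$S^2/\lambda\le S^2/\delta+S^2$. It leaves $r_0$ with tangent $-i$, and afterwards stays in
$\{\operatorname{Re}z>r_0\}$, which is disjoint from $K$.

Stop the arc at its first point $z_1$ on the unit circle. Since $z_1\notin K$ and $\operatorname{Im}z_1\le0$,
we have $\arg z_1\in(-\theta_1,0]$. The tangent there is the counterclockwise one, $iz_1$.
Indeed, if $\vartheta=\pi$ then $z_1=1$ and the tangent is $i$. If $\vartheta<\pi$ then the contact is
tangential and the tangent has positive real part, which excludes $-iz_1$.
To obtain $\Sigma$, continue from $z_1$ along the unit circle to $e^{i\theta_1}$.
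\end{proof}

\subsection{Assembly}

\begin{theorem}
\label{thm:upper}
For $L\ge L_0$ one has $m_L\le L+c_1L^{4/9}+c_2L^{2/9}+C$.
\end{theorem}

\begin{proof}
\emph{The curve.}
Take $\delta:=a_*L^{-4/9}$, $N:=\lceil L/(2\ell_\Omega)\rceil+1$ and $p\in(0,\frac12)$.
For $t\in[0,1]$ put $\sigma(t):=3t^2-2t^3$ and
\[
  \theta_-(t):=t\bigl(2\pi N-\tfrac\pi2\bigr),\qquad
  \theta_+(t):=(1-t)\theta_1+t\bigl(2\pi N+\tfrac\pi2\bigr).
\]
The two arms are
\[
  \Gamma_\pm(t):=\bigl(1-p\,\sigma(t)\bigr)\,\Omega\bigl(\theta_\pm(t)\bigr).
\]
They start at the ends of $\Sigma$ and finish at $\pm(1-p)i$. Let $\Xi$ consist of the left semicircle from
$(1-p)i$ to $0$ and the right semicircle from $0$ to $-(1-p)i$.
Traverse $\Sigma$, $\Gamma_+$, $\Xi$, and then $\Gamma_-$ backwards. Because $\sigma'(0)=\sigma'(1)=0$, the unit
tangents agree at all four junctions. We obtain a closed $W^{2,2}$ curve $\gamma_p$ in $\disk$.

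\emph{Embeddedness.}
Let $G(z):=|z|/R(\arg z)$, with $G(0):=0$, so that $K=\{G\le1\}$. Apart from endpoints, $G>1$ on $\Sigma$ and
$G<1-p$ on $\Xi$. The latter holds because $|z|=(1-p)\lvert\sin\arg z\rvert$ on $\Xi$, while
$\lvert\sin\theta\rvert<R(\theta)$ except in the two vertical directions.
On the arms, $G=1-p\,\sigma(t)$ decreases strictly from $1$ to $1-p$. So the only possible double points are
$\Gamma_+(t)=\Gamma_-(t)$ with the same $t$. There are none, since $0<\theta_+(t)-\theta_-(t)\le\pi$.

\emph{Energy.}
As $p\to0$ with $L$ fixed, the arms converge in $C^2$ to the regular curves $\Omega\circ\theta_\pm$.
Each of these makes more than $N-1$ and fewer than $N+1$ turns of $\Omega$. For small $p$, the length $L'$ of
$\gamma_p$ therefore satisfies $L\le L'\le L+C$, and
\[
  \B(\gamma_p)\le\frac{L}{\ell_\Omega}\bigl(\ell_\Omega+\Lambda(\Omega)\bigr)+\frac{S^2}\delta+C
  \le L+\Phi_L(\delta)+C,
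\]
where we used $L\delta^{9/4}\le C$. The rescaled curve $(L/L')\gamma_p$ belongs to $\E_L$, and its energy is
$(L'/L)\B(\gamma_p)\le\B(\gamma_p)+C$. Lemma~\ref{lem:tradeoff} finishes the proof.
\end{proof}

\section{The lower bound}
\label{sec:lower}

Throughout this section $\gamma\in\E_L$, and $F_a:=[a-\frac12,a+\frac12]$ for $a\in\R$.
Injectivity is used only in the first lemma.

\subsection{A fold at the outer end of a spiral}

\begin{lemma}
\label{lem:spiral}
Let $J$ be a compact interval of length at least $20$ on which $|\omega|\ge\frac34$.
Then there are a fold $a$ and at least $\frac1{2\pi}\int_J|\omega|\,ds-2$ points of $J$, at mutual distances
greater than $2$, at which $u>\max_{F_a}u$.
\end{lemma}

\begin{proof}
\emph{The spiral.}
After a reflection, $\omega>0$ on $J$. Let $U$ be the component of $\{\omega>0\}\subset\R$ containing $J$.
On $U$ we have $r>0$ and $\varphi'=\omega/r^2>0$, so $r=\rho(\varphi)$ for a continuous function $\rho$ on the
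interval $\varphi(U)$. The angle swept over $J$ is
\[
  \Theta:=\int_J\varphi'\,ds\ge\int_J\omega\,ds\ge15>4\pi .
\]
The difference $\rho(\theta+2\pi)-\rho(\theta)$ cannot vanish, provided that $|J|\le L$.
Indeed, by injectivity a zero would come from two parameters in $U$ at distance at least $L$, and the angle
swept between them would be at least $\Theta$ rather than $2\pi$.
(Intervals $J$ are always understood to be arcs of the wire, so that $|J|\le L$.)
The difference therefore has constant sign. Replacing $\gamma(s)$ by $\overline{\gamma(-s)}$ if necessary, which
preserves the sign of $\omega$, we may assume that
\begin{equation}
  \label{eq:inward}
  \rho(\theta+2\pi)<\rho(\theta)\qquad\text{whenever both sides are defined.}
\end{equation}
If $U=\R$, then $\rho$ is periodic and \eqref{eq:inward} fails at its minimum. Hence $U=(a,a')$, where $a$ is a
fold and $a'\le a+L$.

On $J$ we have $r\ge\omega\ge\frac34$. As $J$ meets every ray, \eqref{eq:inward} extends the bound
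$r\ge\frac34$ to all of $[a,\max J]$. On that interval, then, $\varphi'\le1/r\le\frac43$.

\emph{The fold lies outside the next turn.}
Rotate so that $\gamma(a)$ is real and positive. On $F_a$ we have $|\gamma-\gamma(a)|\le\frac12<r(a)$.
So $\varphi$ extends continuously to $F_a$, and can be normalised to have $\varphi(a)=0$ and
$|\varphi|<\frac\pi2$ there. Since $\varphi(\max J)>4\pi$, each $s\in F_a$ has a partner $s'\in U$ with
\[
  \varphi(s')=\varphi(s)+2\pi\in\bigl(\tfrac{3\pi}2,\tfrac{5\pi}2\bigr).
\]
The bound on $\varphi'$ gives $a+1<s'<\max J-1$. Thus $0<s'-s<L$, and $\gamma(s')\ne\gamma(s)$.
In other words, the continuous function
\[
  s\mapsto r(s)-\rho\bigl(\varphi(s)+2\pi\bigr)
\]
has no zero in $F_a$. By \eqref{eq:inward} it is positive for $s>a$, so it is positive on all of $F_a$.

\emph{The count.}
Let $s^*$ maximise $u$ on $F_a$. By the previous step and \eqref{eq:inward},
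$\rho(\varphi(s^*)+2\pi k)<r(s^*)$ for every integer $k\ge1$ for which the left side is defined.
The interval $\varphi(J)\subset(0,\infty)$ has length $\Theta$, so it contains at least $\Theta/2\pi-2$ of these
angles. At the corresponding parameters $u>u(s^*)$, and they are at least $\frac{3\pi}2$ apart because
$\varphi'\le\frac43$.
\end{proof}

\subsection{The cost of the fold}

\begin{lemma}
\label{lem:fold}
Let $a$ be a fold with $\delta:=\max_{F_a}u\le\delta_0$. Then $\delta>0$ and
\[
  \int_{F_a}\D\,ds\ge\frac{S^2}{\delta}-C .
\]
\end{lemma}

\begin{proof}
On $F_a$ we have $\omega^2+(u')^2=r^2\ge1-2\delta$, so we can write $\omega+iu'=re^{i\beta}$ with
$\beta\in W^{1,2}$. By \eqref{eq:speed}, $r^2(\beta')^2\le\D$.
At $a$ we have $\lvert\sin\beta\rvert=1$. In particular $u'(a)\ne0$, so $\delta>0$.

By the mean value theorem, each half of $F_a$ contains a point where $|u'|\le2\delta$, and hence
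$\lvert\sin\beta\rvert\le3\delta$. Let $I$ be the component of $\{\lvert\sin\beta\rvert>3\delta\}$ containing
$a$. On $I$ the depth is monotone, so $\int_I|u'|\le\delta$. Between $a$ and either end of $I$, the angle
$\beta$ moves from an odd multiple of $\frac\pi2$ to within $\arcsin3\delta$ of a multiple of $\pi$.
Each side thus contributes at least $\frac S2-C\delta$ to $\int_I\lvert\sin\beta\rvert^{1/2}|\beta'|$.
By Cauchy--Schwarz,
\[
  (S-C\delta)^2\le\int_I\lvert\sin\beta\rvert\int_I(\beta')^2
  \le\int_I\frac{|u'|}{r}\int_I\frac{\D}{r^2}
  \le\frac{\delta}{(1-2\delta)^{3/2}}\int_{F_a}\D . \qedhere
\]
\end{proof}

\subsection{The cost of a dip}

\begin{lemma}
\label{lem:dip}
If $0<\delta\le\delta_0$ and $u(s_0)\ge\delta$, then
\[
  \int_{s_0-b}^{s_0+b}\D\,ds\ge d(\delta)-C\delta^{9/4}.
\]
\end{lemma}

\begin{proof}
Take $s_0=0$. By \eqref{eq:density}, \eqref{eq:link} and $|\omega|\le1$, we have $\D\ge\eta+(u''+\eta)^2$.
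Apply $x^2\ge2xy-y^2$ with $x=u''+\eta$ and $y=w''-w$, and use $w\eta\le\delta\D$. This gives
\[
  (1+2\delta)\,\D\ge(1+2w'')\bigl(2u+(u')^2\bigr)+2(w''-w)u''-(w''-w)^2 .
\]
Integrate over $[-b,b]$. Since $w$ and $w'$ vanish at $\pm b$, we have $\int w''u=\int wu''=-\int w'u'$ and
$\int ww''=-\int(w')^2$. Therefore
\begin{align*}
  (1+2\delta)\int\D\ \ge\ 2\int\bigl(u+w''u''\bigr)&+\int\bigl((1+2w'')(u')^2-2w'u'\bigr)\\
  &-\int\bigl((w'')^2+2(w')^2+w^2\bigr).
\end{align*}
As $u\ge w$ at the three points $0$ and $\pm b$, identity \eqref{eq:simpson} shows that the first term on the
right is at least $2\int(w+(w'')^2)$. Minimising over $u'$ shows that the second integrand is at least
$-(w')^2/(1+2w'')\ge-(w')^2-C\delta^2$. With $w^2\le\delta^2$ and \eqref{eq:value} we obtain
$(1+2\delta)\int\D\ge d(\delta)-C\delta^{9/4}$, and the claim follows.
\end{proof}

\subsection{The sharp lower bound}

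\begin{theorem}
\label{thm:lower}
For $L\ge L_0$, every $\gamma\in\E_L$ satisfies $\Lambda(\gamma)\ge c_1L^{4/9}+c_2L^{2/9}-C$.
\end{theorem}

\begin{proof}
Since $c_2<0$, we may assume that $\Lambda:=\Lambda(\gamma)\le c_1L^{4/9}$.

\emph{Step 1: the cheapest arc.}
Cut the wire into $M:=\lceil\sqrt L\,\rceil$ arcs of length $\ell:=L/M$. Let $J$ be one for which
$\mu:=\int_J\D$ is least, so that $\mu\le\Lambda/M\le c_1L^{-1/18}$.
We have $\eta\le\D$, and $|\eta'|\le2|\omega'|\le2\sqrt\D$ by \eqref{eq:speed}. On each subinterval of $J$ of
length one, it follows that
\[
  \max\eta\le\int\eta+\int|\eta'|\le\mu+2\sqrt\mu .
\]
For $L\ge L_0$ we conclude that $|\omega|\ge\frac34$ and $u\le\delta_0$ on $J$.
Moreover $\int_J|\omega|\ge\int_J(1-\eta)\ge\ell-\mu\ge\ell-1$.

\emph{Step 2: one fold and many dips.}
Let $a$ be the fold given by Lemma~\ref{lem:spiral}, and let $\delta:=\max_{F_a}u$.
That lemma provides at least $\ell/2\pi-3$ points of $J$ with $u>\delta$; in particular $\delta\le\delta_0$.
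Discard the first and the last. The intervals of radius $b\le1$ around the others are disjoint and lie in $J$,
so Lemma~\ref{lem:dip} gives
\[
  \mu\ge\Bigl(\frac{\ell}{2\pi}-5\Bigr)\bigl(d(\delta)-C\delta^{9/4}\bigr).
\]
Here the last factor is at least $\delta^{5/4}$, since $\delta_0$ is small.
The interval $F_a$ meets at most two of the $M$ arcs, and each of the others has $\int\D\ge\mu$.
By Lemma~\ref{lem:fold},
\begin{equation}
  \label{eq:final}
  \Lambda\ge\int_{F_a}\D+(M-2)\mu
  \ge\frac{S^2}\delta-C+\Bigl(\frac L{2\pi}-C\sqrt L\Bigr)\bigl(d(\delta)-C\delta^{9/4}\bigr).
\end{equation}

\emph{Step 3: the balance.}
Comparing \eqref{eq:final} with $\Lambda\le c_1L^{4/9}$ gives $L\delta^{5/4}\le CL^{4/9}$, that is,
$\delta\le CL^{-4/9}$. Then $L\delta^{9/4}$ and $\sqrt L\,\delta^{5/4}$ are bounded, and \eqref{eq:final}
becomes $\Lambda\ge\Phi_L(\delta)-C$. Now apply Lemma~\ref{lem:tradeoff}.
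\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two inequalities are Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\section{Remarks and open problems}
\label{sec:remarks}

\subsection*{Why the error improves}

Two obstacles to a lower bound containing $c_2$ are identified in \cite[Rem.~5.32]{Mugnai}.
One is that the count of passages loses an angle of order $\delta^{1/4}$ per turn. In Lemma~\ref{lem:spiral} all
the deep points lie on one ray, so this loss does not occur. The other is the need to calibrate the concave term
$-3\int(u')^2$. In Lemma~\ref{lem:dip} this is done by testing with $w''-w$ instead of $w''$.

\subsection*{The constant term}

We do not prove that $m_L-L-c_1L^{4/9}-c_2L^{2/9}$ converges, as is expected in \cite{Mugnai}.
Our lower bound ignores the inner end of the spiral, and our upper bound gives away bounded amounts in the
semicircles and in the final rescaling.

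\section{Tool disclosure}

This paper was written by Claude, a language model developed by Anthropic, and has not been checked by a human
referee. No numerical or symbolic software was used. The decimal values of $c_1$ and $c_2$ are quoted from
\cite{Mugnai} and play no part in the proofs.

\appendix
\section{Elementary computations}
\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:quartic}]
We have $w(0)=b^4/72=\delta$. On $(0,b)$, where $t=b-s$,
\[
  w'=-\frac{t^2(b-t)}6,\qquad w''=\frac{bt}3-\frac{t^2}2,\qquad w'''=t-\frac b3,\qquad w''''=-1 .
\]
Thus $w'(0)=0$, and $w$, $w'$, $w''$ vanish at $b$. The regularity and the pointwise bounds follow.
Two integrations by parts give
\[
  \int_0^b\bigl(f+w''f''\bigr)=-w''(0)f'(0)+\frac{2b}3f(0)+\frac b3f(b).
\]
Adding the same identity for $f(-s)$ proves \eqref{eq:simpson}. Finally,
\[
  \int_{-b}^bw=\frac{b^5}{90},\qquad \int_{-b}^b(w'')^2=\frac{b^5}{135},\qquad
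  \int_{-b}^b(w')^2=\frac{b^7}{1890}.
\]
Since $4b^5/135=c_*\delta^{5/4}$ and $b^7/1890=g\,\delta^{7/4}$, this proves \eqref{eq:value}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tradeoff}]
Put $P(x):=S^2/x+c_*x^{5/4}/2\pi$ and $Q(x):=-3g\,x^{7/4}/2\pi$, so that
\[
  \Phi_L\bigl(xL^{-4/9}\bigr)=P(x)L^{4/9}+Q(x)L^{2/9}.
\]
By the definition of $a_*$ we have $P'(a_*)=0$, $P(a_*)=\frac95S^2/a_*=c_1$ and $Q(a_*)=c_2$.
This gives the first assertion. For the second we may take $A\ge a_*$. On $(0,A]$ we have $P''\ge2\alpha$ and
$|Q'|\le\alpha'$, with positive constants $\alpha,\alpha'$ depending only on $A$.
Writing $y:=|x-a_*|L^{2/9}$, we get
\[
  \Phi_L\bigl(xL^{-4/9}\bigr)-c_1L^{4/9}-c_2L^{2/9}\ge\alpha y^2-\alpha'y\ge-\frac{(\alpha')^2}{4\alpha}.
  \qedhere
\]
\end{proof}

\end{document}
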